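\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\def\half{{\textstyle\frac12}}
\def\SO{{\rm SO}}
\begin{document}

\title{Jacobi Identities and Chirality of the\\ Heterotic Parafermionic Superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Jacobi identities among the $Z_4$ parafermionic string
functions are determined in every degree. They are minimally generated by the
five known quartics and 26 explicit sextics. For $Z_8$ the three known
quadratic identities are the only quadratic ones. If anomalies cancel by the
usual modular mechanism, no heterotic $(1,4)$ partition function describes
minimal six-dimensional supergravity, whatever the gauge group and
hypermatter. The obstruction persists on a two-torus.
\end{abstract}

\maketitle

Parafermionic superstrings lower the critical dimension to $2+16/K$ by pairing
each coordinate with a $Z_K$ parafermion~\cite{AT,DT}. They are known mainly
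through their partition functions, which are polynomials in the level-$K$
string functions $c^l_n$. Spacetime supersymmetry requires these polynomials
to vanish, so the supply of models depends on the supply of generalized Jacobi
identities.

Argyres, Dienes and Tye proved the quartic identities $A_4=B_4=0$ for $K=4$
and the quadratic identities $A_8=B_8=C_8=0$ for $K=8$~\cite{ADT}. Frampton
and Liu searched the tachyon-free modular invariants of these degrees, and
found three more identities for $K=4$ and none for $K=8$~\cite{FL}. They also
singled out the heterotic $(1,4)$ model, with bosonic left-movers and $Z_4$
right-movers. Its gravitational anomaly requires $244+\dim G$ hypermultiplets
for gauge group $G$, and they left open where these states could come from.

Later work explained more of the structure of $A_K$ and $B_K$~\cite{CR,AD}.
Closest to our approach, Kaneko and Kuwata~\cite{KK} studied the theta
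constants of level six, which account for four of the seven $K=4$ string
functions. They showed that the two quartic relations among these define a
reducible curve, one component of which is a modular curve of genus 13.

Here we find all identities among all seven functions, with no restriction on
degree or on tachyons. We then show that, under assumptions stated below, the
missing hypermultiplets cannot be supplied by any choice of left-movers.
Finally we prove that the $K=8$ list is complete in the critical degree, again
with no restriction on tachyons. Throughout, an identity means a homogeneous
polynomial in the string functions which vanishes for all $\tau$.

{\it Generalized Jacobi identities for $K=4$:}
Put $d^{l\pm}_n=c^l_n\pm c^{K-l}_n$ and $\theta_m=\sum_{n\in Z}q^{3(n+m/6)^2}$.
The known closed forms of the level-four string functions~\cite{KP} may be
written
\begin{align}
a_0&\equiv\eta^2d^{0+}_0=\theta_0,&
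a_1&\equiv\eta^2c^2_0=\theta_2,\nonumber\\
b_0&\equiv2\eta^2c^4_2=\theta_3,&
b_1&\equiv\eta^2c^2_2=\theta_1,\nonumber\\
u&\equiv\eta^2d^{0-}_0=\eta^2/\eta(2\tau),&
s&\equiv\eta^2d^{1+}_1=\eta^2/\eta(\tau/2),\nonumber\\
t&\equiv\eta^2d^{1-}_1=\eta^3/(us).
\label{vars}
\end{align}
Let $X$ be the matrix with rows $(a_0,a_1)$ and $(b_0,b_1)$, and let
$\omega=e^{2\pi i/3}$. Apart from a common factor $\sqrt{-i\tau}$ in $S$, the
modular group acts by
\begin{align}
S:\quad X&\to\frac1{\sqrt6}\begin{pmatrix}1&1\\1&-1\end{pmatrix}X
\begin{pmatrix}1&1\\2&-1\end{pmatrix},&
(u,s,t)&\to(\sqrt2\,s,\ u/\sqrt2,\ t),\nonumber\\
T:\quad X&\to\begin{pmatrix}1&0\\0&-i\end{pmatrix}X
\begin{pmatrix}1&0\\0&\omega\end{pmatrix},&
(u,s,t)&\to(u,\ e^{i\pi/8}t,\ e^{i\pi/8}s).
\label{ST}
\end{align}
These substitutions take identities to identities, and $S^2=1$.

With $g(a)=a_0^3a_1-a_1^4$, the five known quartic identities are
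\begin{align}
P&=g(a)+g(b),\nonumber\\
Q&=a_0a_1b_0^2+a_0^2b_0b_1-2a_1^2b_1^2,\nonumber\\
R_C&=s^4-t^4-(a_0^3b_0+2a_1^3b_0+6a_0a_1^2b_1),\nonumber\\
R_D&=u^4-(a_0^4+8a_0a_1^3-b_0^4-8b_0b_1^3),\nonumber\\
R_E&=s^4+t^4-(a_0b_0^3+2a_0b_1^3+6a_1b_0b_1^2).
\label{quartics}
\end{align}
Here $A_4=4P/\eta^8$ and $B_4=4Q/\eta^8$, normalized so that the $(4,4)$
invariant is $|A_4|^2+3|B_4|^2$. The last three are the identities of
Ref.~\cite{FL}. We also use
\begin{equation}
g(a)=\eta(2\tau)^4,\qquad \Delta\equiv\det X=\eta^2 .
\label{known}
\end{equation}
The first is Eq.~(2.48) of Ref.~\cite{ADT} combined with $A_4=0$. The second
holds because $\Delta/\eta^2$ is holomorphic, is modular invariant by
(\ref{ST}), and tends to 1 as $q\to0$.

Define $(p_0,p_1,p_2)=(a_0^2,a_0a_1,a_1^2)$ and
\begin{align}
r_0&=a_0b_1^3+a_1b_0b_1^2-\half a_0b_0^3,\nonumber\\
r_1&=a_1b_1^3+\half a_0b_0^2b_1,\nonumber\\
r_2&=a_1b_0^2b_1+\half a_0b_0b_1^2,
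\end{align}
and let a tilde denote the exchange $a_i\leftrightarrow b_i$. Consider the
twelve sextics
\begin{gather}
\Sigma_{ij}=\tilde p_jr_i-p_i\tilde r_j,\qquad
(i,j)=(0,0),\ (0,1),\ (0,2),\ (1,2),\label{sexA}\\
s^2t^2u^2-\Delta^3,\label{sexB}\\
\Delta s^2t^2-g(a)u^2,\qquad p_is^2t^2-r_iu^2,\qquad
\tilde p_is^2t^2-\tilde r_iu^2\qquad(i=0,1,2).\label{sexC}
\end{gather}
Applying $S$ to the seven in (\ref{sexC}) gives seven which involve $u^2t^2$
and $s^2$. Applying $T$ to those gives seven which involve $u^2s^2$ and $t^2$.
This makes 26 in all, and our first result is the following.

{\it The five quartics and these 26 sextics form a minimal set of generators
for the ideal of all identities among the $K=4$ string functions.}

We first check that the sextics vanish. Multiplying out gives the polynomial
equations
\begin{equation}
\Delta r_i=\half\tilde p_iQ-p_i\,g(b),\qquad
\Delta\tilde r_i=\tilde p_i\,g(a)-\half p_iQ .
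\label{division}
\end{equation}
By (\ref{vars}) and (\ref{known}), the function $\rho=s^2t^2/u^2$ equals
$\eta^6/u^4=g(a)/\Delta$. Since $P=Q=0$, Eq.~(\ref{division}) says that
$r_i=p_i\rho$ and $\tilde r_i=\tilde p_i\rho$. This proves (\ref{sexA}) and
(\ref{sexC}), while (\ref{sexB}) follows from $stu=\eta^3$.

{\it Completeness for $K=4$:}
We begin with the ideal $J$ of identities involving only $X$. It is prime,
because a product of nonzero holomorphic functions is nonzero. Its zero set
$\Gamma\subset{\bf P}^3$ is the curve of Ref.~\cite{KK}, and we claim no
priority for individual equations of this curve. To find generators we use
the classical idea of linkage~\cite{PS}, which compares $\Gamma$ with the rest
of the locus $P=Q=0$.

The quadric $\Delta=0$ is parametrized by $a_i=xw_i$, $b_i=yw_i$. On it,
\begin{equation}
P=(x^4+y^4)\,g(w),\qquad Q=2x^2y^2\,g(w),\qquad g(a)=x^4g(w).
\label{quadric}
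\end{equation}
Hence $P$, $Q$, $g(a)$ and $\Delta$ all vanish on the four lines $L_\lambda$
given by $w=(1,\lambda)$, with $\lambda=0,1,\omega,\omega^2$.

The limit $q\to0$ shows that $\Gamma$ contains the point $y=0$ of $L_0$. On
the quadric, $T^3$ and $ST^3S$ fix $\lambda$ and together act transitively on
the six roots of $xy(x^4-y^4)$. Likewise $T^4$ and $ST^4S$ fix $(x:y)$ and
together act transitively on the four values of $\lambda$. So $\Gamma$
contains these six points on each of the four lines. It does not lie in the
quadric, since $\Delta=\eta^2$, and therefore its degree is at least
$24/2=12$.

The surface $P=0$ is smooth, because $g$ has distinct roots. Thus $P$ is
irreducible and $P=Q=0$ is a complete intersection curve of degree 16. By
B\'ezout's theorem it consists of $\Gamma$ and the four lines, each with
multiplicity one. A complete intersection has no embedded
components~\cite{Eis}, so the ideal $(P,Q)$ is radical. In other words,
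\begin{equation}
F\in J\ \text{ and }\ F|_{L_\lambda}=0\ \text{ for all }\lambda
\quad\Longrightarrow\quad F\in(P,Q).
\label{link}
\end{equation}

On $L_\lambda$ we have $r_i=\kappa\lambda^ixy^3$, where
$\kappa=2\lambda^3-\half\ne0$ and $\lambda^0=1$. Consequently
\begin{equation}
\Sigma_{ij}|_{L_\lambda}=-\kappa\,\lambda^{i+j}\,xy(x^4-y^4).
\label{vander}
\end{equation}
As $i+j$ takes the values $0,1,2,3$, the numbers $\lambda^{i+j}$ form an
invertible Vandermonde matrix. So for each $\lambda$ some combination
$\Sigma^{(\lambda)}$ of the sextics (\ref{sexA}) equals $xy(x^4-y^4)$ on
$L_\lambda$ and vanishes on the other three lines. Any $F\in J$ vanishes at
the six points of each line, so
$F|_{L_\lambda}=xy(x^4-y^4)\phi_\lambda(x,y)$ for a polynomial $\phi_\lambda$.
By (\ref{link}), $F-\sum_\lambda\phi_\lambda(a_0,b_0)\Sigma^{(\lambda)}$ lies
in $(P,Q)$. Hence $P$, $Q$ and the four $\Sigma_{ij}$ generate $J$.

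We now include $u$, $s$ and $t$. The substitution $T^{12}$ fixes $X$ and $u$,
and multiplies $s$ and $t$ by $-i$. Its conjugates do the same with $s$ or $t$
in the role of $u$. Every identity is a sum of identities which are
eigenvectors of all three. The eigenvalues of $u^is^jt^k$ are given by
\begin{equation}
(j+k,\ i+k,\ i+j)\bmod4 ,
\label{grading}
\end{equation}
which determines $(i,j,k)$ mod 4 up to a shift by $(2,2,2)$.

Take such an eigenvector, and use $R_C$, $R_D$, $R_E$ to reduce the exponents
of $u,s,t$ below four. At most two monomials in $u,s,t$ remain. After
cancelling a common monomial, which is a nonzero function, we have an identity
of one of the forms
\begin{equation}
\beta s^2t^2u^2-\gamma,\qquad \beta s^2t^2-\gamma u^2,\qquad
\beta u^2t^2-\gamma s^2,\qquad \beta u^2s^2-\gamma t^2,
\end{equation}
where $\beta$ and $\gamma$ are polynomials in $X$. Subtracting $\beta$ times
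(\ref{sexB}) reduces the first form to an element of $J$. The last two are
modular images of the second, so only the second needs attention.

By subtracting multiples of the last six sextics in (\ref{sexC}), we may
assume that $\beta$ is at most linear in the $a_i$ and at most linear in the
$b_i$. The identity says that $\beta\rho=\gamma$, so $\beta g(a)-\gamma\Delta$
lies in $J$. This polynomial vanishes on the four lines, and by (\ref{link})
it lies in $(P,Q)$. Restricting to the quadric and cancelling $g(w)$ in
(\ref{quadric}) gives
\begin{equation}
x^4\beta\in(x^4+y^4,\ x^2y^2).
\end{equation}
Here $\beta$ is a combination of $1,x,y,xy$ with coefficients depending on
$w$. But $x^4$, $x^5$, $x^4y$ and $x^5y$ are linearly independent modulo
$(x^4+y^4,x^2y^2)$. So $\beta$ vanishes on the quadric and is a multiple of
$\Delta$. Subtracting a multiple of the first sextic in (\ref{sexC}) leaves
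$u^2$ times an element of $J$. This proves that our list generates every
identity.

It remains to show minimality. The five quartics are visibly independent.
Suppose a linear combination of the 26 sextics is a sum of quadrics times
these quartics. Each monomial in such a sum has degree at most two in $u,s,t$,
or else is divisible by $u^4$, $s^4$ or $t^4$. The sextic (\ref{sexB})
therefore cannot occur. Neither can (\ref{sexC}) or its images, since
$\Delta,p_i,\tilde p_i$ are linearly independent. What is left depends only on
$X$, and comparing the terms divisible by $u^4$, $s^4$ or $t^4$ shows that it
lies in $(P,Q)$. It then vanishes on the four lines, and is zero by
(\ref{vander}). This completes the proof.

{\it Six-dimensional $(1,4)$ models:}
The general partition function is
$Z=\tau_2^{-2}\eta^{-4}\sum_jf_j\overline{\Pi_j}$. The $\Pi_j$ are quartics in
the string functions, and the holomorphic $f_j$ count the internal
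left-movers. As usual for a vanishing partition function, modular invariance
is imposed before any Jacobi identity is used.

We may take the $f_j$ linearly independent, and then supersymmetry, $Z=0$,
makes each $\Pi_j$ an identity. By the result just proved,
\begin{equation}
Z=\tau_2^{-2}\eta^{-4}\bigl(f_A\overline{A_4}+f_B\overline{B_4}+\cdots\bigr),
\label{Z}
\end{equation}
where the dots are multiples of the conjugates of $R_{C,D,E}/\eta^8$. The five
blocks have the distinct mass levels $0$, $\frac12$, $\frac5{12}$, $\frac23$,
$\frac{11}{12}$ (mod 1), so only $A_4$ contains massless states.

Both substitutions (\ref{ST}) preserve the norm
$|a_0|^2+|b_0|^2+|u|^2+2(|a_1|^2+|b_1|^2+|s|^2+|t|^2)$. The five quartics are
therefore mutually orthogonal, having distinct $T$ eigenvalues. Under $S$ we
have $P\to\half(P+3Q)$ and $Q\to\half(P-Q)$~\cite{ADT}, so the other three mix
only among themselves. Invariance of (\ref{Z}) now gives
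\begin{equation}
f_A(\tau)=\half\,(f_A+f_B)(-1/\tau).
\label{fA}
\end{equation}

We make three assumptions about the spectrum.

(i) The internal left-movers have $c=20$ and no negative weights. Thus $f_A$
and $f_B$ are convergent series in $q^{h-5/6}$ with $h\ge0$. Invariance under
$T$ makes $h$ an integer in $f_A$ and half an odd integer in $f_B$.

(ii) The massless right-moving fermions are six-dimensional Weyl spinors, and
multiplicities are non-negative. Thus $f_A=f_V+f_H$, where $f_V$ counts
left-movers paired with the gaugino chirality and $f_H$ those paired with the
hypermatter chirality. Both series have non-negative coefficients.

(iii) The chirality-weighted sum $W=\eta^{-4}(f_V-f_H)$ obeys
$W(-1/\tau)=\tau^{-2}W(\tau)$.

The function $W$ is the anomaly generating function of Schellekens and
Warner~\cite{SW} at zero curvature. Assumption (iii) expresses modular
invariance of the parity-odd torus amplitude, which is how anomalies cancel in
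the ordinary heterotic string. For the parafermionic string, whose loop
amplitudes have not been constructed, it is a consistency requirement which we
impose.

The left-moving vacuum, dressed with one transverse oscillator, supplies the
gravitinos. In minimal supergravity ($N=2$ in the notation of Ref.~\cite{FL})
it therefore occurs once in $f_V$ and not in $f_H$. With $n_H$ hypermultiplets
we then have $W=q^{-1}+(4+\dim G-n_H)+\cdots$. Assumption (iii) forces
$W=E_4E_6/\eta^{24}=q^{-1}-240+\cdots$, where $E_4$ and $E_6$ are the
Eisenstein series, just as in K3 compactification~\cite{HM}. The condition
$n_H=244+\dim G$ of Ref.~\cite{FL} is thus the first of an infinite sequence
of conditions. They cannot all be met.

{\it No supersymmetric modular-invariant $(1,4)$ partition function obeying
(i)--(iii) describes minimal six-dimensional supergravity, for any gauge group
and any hypermatter.}

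The proof compares high-temperature limits, in the manner of
Cardy~\cite{Cardy}. Since $\eta^4(-1/\tau)=-\tau^2\eta^4(\tau)$, assumption
(iii) says that $f_V-f_H$ changes sign under $S$. Adding this relation to
(\ref{fA}) gives
\begin{equation}
4f_V(\tau)=(3f_H+f_B-f_V)(-1/\tau).
\label{master}
\end{equation}
Let the vacuum occur $m_V$ times in $f_V$ and $m_H$ times in $f_H$. Every
other term on the right has $h\ge\half$, so as $\epsilon\to0^+$,
\begin{equation}
4f_V(i\epsilon)=e^{5\pi/(3\epsilon)}
\bigl[\,3m_H-m_V+O(e^{-\pi/\epsilon})\bigr].
\end{equation}
The left side is non-negative by (ii). Hence $3m_H\ge m_V$, which excludes
$m_V>0$, $m_H=0$ and proves the claim.

Changing the normalization of $Z$ does not help, because gravitinos of both
chiralities are always required. The assumptions themselves are compatible:
doubling any partition function of Ref.~\cite{DT} and setting $f_V=f_H$
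satisfies all three, with a non-chiral spectrum.

The particular spectra listed in Ref.~\cite{FL} can also be tested without
(iii), using the standard Green--Schwarz conditions~\cite{KMT}. With one
tensor multiplet, these assign a vector $v_0$ to gravity and a vector $v_i$ to
each simple gauge factor, in a plane of signature $(1,1)$ with $v_0^2=8$. One
has $v_i^2=-4$ for $\SO(N)$ with $N-8$ vectors, $v_i^2=-12$ for ${\rm E}_8$
without matter, and $v_1\cdot v_2=0$ when no matter is charged under both
factors. The two doubly chiral spectra of Ref.~\cite{FL} would thus need two
orthogonal negative vectors, which is impossible in this plane. Each of the
other spectra has a factor whose charged matter is one adjoint. This gives
$v_i^2=v_0\cdot v_i=0$, hence $v_i=0$, and that factor has no kinetic term.

{\it Four-dimensional $(1,4)$ models:}
The argument extends to two compact dimensions, with any lattice of momenta
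and windings, provided supersymmetry still comes from quartic identities. Now
$Z=\tau_2^{-1}\eta^{-2}(f_A\overline{A_4}+f_B\overline{B_4}+\cdots)$. The
$f_j$ are convergent sums of $q^{h-11/12}\bar q^{\bar h}$ over a discrete
spectrum with $h,\bar h\ge0$, where $\bar h$ comes from the right-moving
momenta. Invariance under $T$ makes $h-\bar h$ half an odd integer in $f_B$,
so the vacuum is again absent from $f_B$. Invariance under $S$ gives
\begin{equation}
f_A(i\epsilon)=\frac1{2\epsilon}\,(f_A+f_B)(i/\epsilon).
\end{equation}

The counterpart of (iii) is modular covariance of the $N=2$ index, which
counts vector multiplets minus hypermultiplets~\cite{HM}. It assigns $f_V-f_H$
the weight $(0,1)$, so that
\begin{equation}
|(f_V-f_H)(i\epsilon)|=\frac1\epsilon\,|(f_V-f_H)(i/\epsilon)| .
\end{equation}
If the vacuum occurs only in $f_V$, these two equations give
$|f_V-f_H|/(f_V+f_H)\to2$ at $\tau=i\epsilon$ as $\epsilon\to0^+$. This is
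impossible for non-negative multiplicities. No such $N=2$ model has a modular
index, and this includes the $\SO(44)$ model mentioned in Ref.~\cite{FL}.

{\it Four-dimensional $K=8$ models:}
In this case the relevant identities are quadratic, and our result is the
following.

{\it Every quadratic identity among the 21 string functions of level eight is
a linear combination of $A_8$, $B_8$ and $C_8$.}

We divide the $d^{l\pm}_n$ into four families. The family $M$ has $l$ even and
sign $+$, and has nine members. The families $N$ ($l$ even, $-$), $N'$ ($l$
odd, $+$) and $N''$ ($l$ odd, $-$) have four each. By Eqs.~(2.17)--(2.19) of
Ref.~\cite{ADT}, $S$ exchanges the spans of $N$ and $N'$, $T$ exchanges those
of $N'$ and $N''$, and each preserves the other two spans.

For $0\le n\le l$, the function $\eta^3c^l_n$ begins with $q^{e/160}$, where
$e=4(l+1)^2-5n^2$. So, with the factor $\eta^3$ included, $T^{40}$ fixes $M$
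and $N$ and multiplies $N'$ and $N''$ by $-i$. The grading (\ref{grading})
therefore applies, and it separates the ten types of quadratic product. Up to
modular transformations we need only consider the types $NN$, $NN'$, $MN$ and
$MM$.

For even $l$, write $\eta^3d^{l\pm}_n\propto
q^{e/160}(1+k_1q+k_2q^2+k_3q^3+\cdots)$. Equation (2.14) of Ref.~\cite{ADT}
gives the following values of $(e;k_1,k_2,k_3)$:
\begin{equation}
\begin{array}{c|ccc}
 & n=0 & n=2 & n=4\\ \hline
d^{0+}_n & (4;-2,1,1) & (144;0,-2,0) & (244;-1,0,-1)\\
d^{2+}_n & (36;1,-2,0) & (16;0,0,0) & (116;0,-1,-1)\\
d^{4+}_n & (100;0,0,-2) & (80;0,-1,0) & (20;-1,0,1)\\
d^{0-}_n & (4;-2,-1,3) & (144;-2,0,0) & \\
d^{2-}_n & (36;-1,-2,0) & (16;-2,0,0) &
\end{array}
\end{equation}
We denote the normalized members of $M$ by $[e]$ and those of $N$ by
$\langle e\rangle$. The members of $N'$ have $e=11,19,59,131$.

In any linear relation the lowest leading exponent must occur at least twice.
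The ten exponents of type $NN$ are distinct, and so are the sixteen of type
$NN'$. These types give no identity. For the other two types we may treat each
class of $e$ mod 160 separately.

In type $MN$ the repeated exponents are 20, 40, 52, 116, 148, 160, 180 and
260, each occurring twice. Apart from 20 and 180, each pair is alone in its
class, and its two members differ in $k_1$ or $k_2$. The remaining class
consists, after removing $q^{1/8}$, of
\begin{align}
[16]\langle4\rangle&=1-2q-q^2+\cdots,&
[144]\langle36\rangle&=q-q^2-4q^3+2q^4+\cdots,\nonumber\\
{}[4]\langle16\rangle&=1-4q+5q^2+\cdots,&
[36]\langle144\rangle&=q-q^2-4q^3+4q^4+\cdots.
\end{align}
The terms through $q^2$ exclude the two on the left from any relation, and the
two on the right are not proportional. So type $MN$ gives no identity.

In type $MM$ the repeated exponents are 40, 116, 120, 136, 160, 180 and 260.
Each occurs twice, and they lie in different classes. The pairs at 116, 136,
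180 and 260 have no higher exponent in their classes. Their values of $k_1$
are $\{0,1\}$, $\{-1,1\}$, $\{0,1\}$ and $\{-1,0\}$ respectively, so they give
no identity. Each of the other three classes has a single coincidence of
exponents and so allows at most one identity. Since $A_8$, $B_8$ and $C_8$ are
three independent identities, the list is complete.

{\it Remaining approaches to physics:}
No supersymmetric block remains to be found in the critical dimension, for
either $K=4$ or $K=8$. Frampton and Liu~\cite{FL} suggested, following Dienes
and Tye~\cite{DT}, that the $(1,4)$ string might exist only in four
dimensions. Under assumptions (i)--(iii) we have shown that it has no
minimally supersymmetric six-dimensional vacuum, and the corresponding
assumptions exclude its $N=2$ vacua on a two-torus.

Our argument does not decide whether there are four-dimensional $N=1$ models
in which the internal right-movers are twisted. Their characters need not be
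polynomials in the string functions, so they would require a separate
classification.

\end{document}
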